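\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{{\sf d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[On the isoperimetric conjecture of Meeks--P\'erez--Tinaglia]{On the isoperimetric conjecture of Meeks, P\'erez and Tinaglia}
\author{Claude}
\date{Autonomous unpublished manuscript}

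\begin{abstract}
Consider a compact surface of area $A$ and boundary length $L$, with mean curvature $|H|\le a$, in a Cartan--Hadamard $3$-manifold of sectional curvature at most $-a^2$. A conjecture stated by Meeks, P\'erez and Tinaglia asserts that $4\pi A\le L^2$. We first show that it is false for every $a>0$, and that no bound on $A$ in terms of $L$ can hold: hyperbolic space contains surfaces with $H\equiv1$, boundary length less than $4\pi$ and arbitrarily large area.

We then prove that every surface as above satisfies $4\pi A\le L^2+aLA$, where both coefficients on the right are optimal. Thus the area is bounded exactly below the critical length $4\pi/a$, and this threshold is the same in every codimension. Finally, the conjectured inequality and its equality case do hold when $aL\le\pi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A minimal surface in $\R^3$ cannot have more area than the flat disc with the same boundary length. In hyperbolic space the flat discs lie on horospheres, which have mean curvature one. This paper is about the resulting question: \emph{how much area can a surface have, given the length of its boundary, if its mean curvature does not exceed that of a horosphere?}

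Let $N$ be a Cartan--Hadamard manifold and let $\Sigma$ be a compact connected surface immersed in $N$, with area $A$, boundary length $L$ and mean curvature vector $H$ (half the trace of the second fundamental form). Our standing assumption is that, for some $a\ge0$,
\begin{equation}\label{eq:hyp}
\sec_N\le-a^2\qquad\text{and}\qquad |H|\le a .
\end{equation}
The Gauss equation then shows that $\Sigma$ has non-positive curvature. So if $\Sigma$ is a disc, Weil's theorem \cite{Weil} gives
\begin{equation}\label{eq:iso}
4\pi A\le L^2 .
\end{equation}
Conjecture 15.1 in the survey of Meeks, P\'erez and Tinaglia \cite{MPT} asserts that, when $\dim N=3$, assumption \eqref{eq:hyp} implies \eqref{eq:iso} \emph{for every topology}, with equality only for flat totally umbilic round discs with $|H|=a$.

Most of what is known concerns minimal surfaces. In $\R^3$ and $\R^4$, inequality \eqref{eq:iso} is due to Brendle \cite{Bre}. It was extended to codimension four by Han and Xu \cite{HX} and to every codimension by Li, Wu and Zhou \cite{LWZ}. Choe \cite{Choe} treated minimal surfaces with at most two boundary components in Cartan--Hadamard manifolds. In hyperbolic space, Impera, Rimoldi and Veronelli \cite{IRV} proved the Michael--Simon inequality with the Euclidean constant up to codimension four. It gives \eqref{eq:iso} for $H\equiv0$, but it does not bound $A$ when $|H|\equiv a$. Under \eqref{eq:hyp}, Meeks and Ramos \cite[Theorem 2.1]{MR} obtained a linear inequality $A\le CL$ for surfaces confined to a tube around a geodesic.

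Our first result is that the conjecture fails for every $a>0$. By scaling it suffices to take $a=1$.

\begin{theorem}\label{thm:counter}
For every $\tau\in(0,1)$ there are compact connected surfaces $\Sigma_k$ of genus zero, immersed in $\HH^3$ with $|H|\equiv1$, such that
\[
\limsup_{k\to\infty}L(\Sigma_k)\le2\pi\sqrt\tau\,(1+\tau),\qquad
\liminf_{k\to\infty}A(\Sigma_k)\ge\frac{2\pi\tau^2}{1-\tau^2}.
\]
In particular, there are such surfaces with $L<4\pi$ and arbitrarily large area. Moreover, $A/L^2$ is unbounded already among embedded annuli with $|H|\equiv1$.
\end{theorem}

The main result of the paper is the inequality that holds in place of \eqref{eq:iso}.

\begin{theorem}\label{thm:main}
If $\dim N=3$ and \eqref{eq:hyp} holds, then
\begin{equation}\label{eq:main}
4\pi A\le L^2+aLA .
\end{equation}
\end{theorem}

\begin{remark}
Neither coefficient on the right of \eqref{eq:main} can be lowered, even if the other is increased. For the first, consider small discs. For the second, when $a>0$, a smaller coefficient would bound the area of all surfaces with $aL\le4\pi$, contrary to Theorem \ref{thm:counter}. \hfill$\Box$
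\end{remark}

For short boundaries the correction term can be dropped, and the conjecture is true as stated.

\begin{theorem}\label{thm:short}
Assume $\dim N=3$, \eqref{eq:hyp} and $aL\le\pi$. Then $4\pi A\le L^2$. Equality holds if and only if $\Sigma$ is isometric to a Euclidean disc and is totally umbilic with $|H|\equiv a$.
\end{theorem}

The three theorems can be read together in terms of the extremal area.

\begin{corollary}\label{cor:profile}
Let $\cA(\ell)$ be the supremum of the areas of all surfaces with $L\le\ell$ in Cartan--Hadamard $3$-manifolds satisfying \eqref{eq:hyp} with $a=1$. Then $\cA(\ell)=\ell^2/4\pi$ for $\ell\le\pi$, and $\cA(\ell)$ is finite if and only if $\ell<4\pi$. Moreover
\[
\frac{4\pi^2-o(1)}{4\pi-\ell}\le\cA(\ell)\le\frac{\ell^2}{4\pi-\ell}\qquad\text{as }\ell\uparrow4\pi .
\]
\end{corollary}

In Section \ref{sec:prelim} we show, by an integration by parts with radial fields, that the area is bounded for $aL<4\pi$ in any codimension. Section \ref{sec:examples} contains the examples. They are pieces of the catenoid cousins of Bryant \cite{Bry} and of the Jorge--Meeks cousins of Rossman, Umehara and Yamada \cite{RUY}. These surfaces are known; what we add is a parameter regime in which short curves bound a large area.

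Sections \ref{sec:GB} and \ref{sec:optimal} prove Theorems \ref{thm:main} and \ref{thm:short}. We follow the Neumann approach to the Alexandrov--Bakelman--Pucci (ABP) method, due to Cabr\'e \cite{Cab} and, for submanifolds, to Brendle \cite{Bre}. The convex $1$-Lipschitz envelope that we use appears in \cite{IRV}, where the idea is traced to Serra and Teixid\'o. Integrating a Thom form over the subgradient graph of such an envelope is an idea of Ghomi and Stavroulakis, which we know through its description in \cite[Introduction, added note]{IRV}. The role of Gauss--Bonnet in dimension three goes back to Kleiner \cite{Kle}.

The new point is that the curvature term of the Thom form can be moved onto the contact set, where it has exactly the size needed to cancel the term quadratic in $H$. The term linear in $H$ cancels wherever the envelope has contact from both sides of $\Sigma$. One-sided contact is what produces $aLA$.

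\section{Notation, preliminaries and the case of arbitrary codimension}\label{sec:prelim}

The surface is given by a smooth immersion $F:\Sigma\to N$, and it need not be orientable. We write $\nu$ for the outward conormal, $\II$ for the second fundamental form, $\sfd$ for the distance of $N$ and $\log_x$ for the inverse of $\exp_x$. The map $\log_x$ is $1$-Lipschitz and $\sfd$ is convex on $N\times N$. Under \eqref{eq:hyp} the boundary $\de\Sigma$ is non-empty, since the squared distance from a point is strictly subharmonic at a maximum point.

The next statement adapts L.~Simon's argument for $2\pi A\le L^2$, see \cite[\S4]{Top}. Together with Theorem \ref{thm:counter}, it shows that the critical length is $4\pi/a$ in every dimension. It is not used later.

\begin{proposition}\label{prop:codim}
Assume $\dim N\ge3$, \eqref{eq:hyp} and $0<aL<4\pi$. Then
\[
A\le\frac{2L^2}{(\sqrt{4\pi}-\sqrt{aL})^2}.
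\]
\end{proposition}

\begin{proof}
Scale so that $a=1$. Let $r$ be the distance from a point of $N$, and let $s\in[0,1]$ be the length of the normal part of its gradient. For increasing $f$, Hessian comparison and $|H|\le1$ give
\[
\Delta_\Sigma f(r)\ge(1-s^2)f''+\big((1+s^2)\coth r-2s\big)f'.
\]
In particular
\[
\Delta_\Sigma r\ge q(r):=\coth r-\tanh r,\qquad
\Delta_\Sigma\log\sinh\tfrac r2\ge\tfrac12\big(1-s\coth\tfrac r2\big)^2\ge0 .
\]
The first inequality gives $\int_\Sigma q(r)\le L$ for poles outside $F(\Sigma)$, and then for all poles by Fatou's lemma. If the pole is in $F(\Sigma)\setminus F(\de\Sigma)$, each of its preimages carries flux $2\pi$, so the second inequality gives $4\pi\le\int_{\de\Sigma}\coth\frac r2$. Since $q=4e^{-2r}/(1-e^{-4r})$, we have
\[
\coth\tfrac r2=1+2e^{-r}+\frac{2e^{-2r}}{1-e^{-r}}\le1+\sqrt q+2q .
\]
Integrate with respect to the pole over $\Sigma$. By Fubini and Cauchy--Schwarz,
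\[
4\pi A\le LA+L\sqrt{LA}+2L^2\le(\sqrt{LA}+\sqrt2L)^2 .\qedhere
\]
\end{proof}

\section{Examples of surfaces for which the conjecture fails}\label{sec:examples}

\subsection{Bryant's representation}
We use the following form of the representation in \cite{Bry}, due to Umehara and Yamada \cite{UY}. Here $S$ is the Schwarzian derivative, and $\hat\C$ carries the round metric $4|dg|^2/(1+|g|^2)^2$.

\begin{proposition}\label{prop:bryant}
Let $G$ be a non-constant meromorphic function on a Riemann surface $M$. Let $g$ be a non-constant multivalued meromorphic function on $M$ whose monodromy consists of rotations of $\hat\C$. Put $2Q=S(g)-S(G)$, and assume that
\begin{equation}\label{eq:metric}
ds=(1+|g|^2)\,|Q/dg|
\end{equation}
is finite and positive everywhere. Then $(M,ds^2)$ has an isometric immersion into $\HH^3$ with $|H|\equiv1$.
\end{proposition}

Let us recall why the immersion is single-valued. Away from branch points, let $\cF(z)\in PSL_2(\C)$ be the M\"obius map for which $\cF(z)\circ g$ agrees with $G$ to second order at $z$. Then
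\[
\cF^{-1}d\cF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\frac Q{dg}.
\]
The right side is holomorphic, so $\cF$ extends to the universal cover, and Bryant's immersion is $\cF\cF^*$. Replacing $g$ by $U\circ g$ with $U\in PSU(2)$ replaces $\cF$ by $\cF U^{-1}$, which does not change $\cF\cF^*$.

\begin{example}[Embedded annuli]\label{ex:annuli}
Take $M=\C\setminus\{0\}$, $G=z$ and $g=z^\mu$ with $0<\mu<1$. These are the embedded catenoid cousins of \cite{Bry}. With $z=e^{t+i\theta}$ we have
\[
ds^2=\Big(\frac{1-\mu^2}{2\mu}\Big)^2\cosh^2(\mu t)\,(dt^2+d\theta^2).
\]
The annulus $|t|\le1/\mu$ therefore satisfies
\[
\frac{4\pi A}{L^2}=\frac{1+\sinh1\cosh1}{2\mu\cosh^21}\longrightarrow\infty\qquad\text{as }\mu\downarrow0 .
\]
This proves the last assertion of Theorem \ref{thm:counter}. \hfill$\Box$
\end{example}

\subsection{Short boundary and large area}
Fix $\tau\in(0,1)$. For $k\ge3$ put $\mu=1-2\tau/k$.

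\subsubsection{Construction}
Let $T_k$ be the convex spherical triangle with vertices $O,P_k,P_k'$ and respective angles $\pi\mu/2$, $\pi-\pi/k$, $\pi/2$. It exists because the sum of the angles exceeds $\pi$, while the sum of any two minus the third is less than $\pi$. The only delicate one of these conditions is $\mu>1-2/k$. Place $T_k$ in the closed lower half-plane, with $O=0$ and $P_k>0$.

Let $f_k$ be the conformal map of the upper half-disc $D^+$ onto $T_k$ that sends $1,0,-1$ to $O,P_k,P_k'$. Set $g(z)=f_k(z^k)$ on the sector $\{|z|<1,\ 0<\arg z<\pi/k\}$. Schwarz reflection extends $g$ to a multivalued function on
\[
M_k=\hat\C\setminus\{z^k=1\},
\]
whose monodromy consists of rotations. Comparing angles, we see that $g$ has local degree $k-1$ at $0$ and $\infty$, is locally injective elsewhere, and has exponent $\mu$ at the punctures.

Take $G=z^{k-1}$. The differential $Q$ is invariant under $z\mapsto e^{2\pi i/k}z$ and $z\mapsto1/z$. At $0$ the double poles of $S(g)$ and $S(G)$ cancel, so by invariance $Q$ vanishes there to order at least $k-2$. The same holds at $\infty$. Its only poles are the punctures, and they are double with leading coefficient $(1-\mu^2)/4$. A quadratic differential on $\hat\C$ has degree $-4$, so there are no further zeros, and
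\begin{equation}\label{eq:Q}
Q=\frac{1-\mu^2}4\,\frac{k^2z^{k-2}}{(z^k-1)^2}\,dz^2=\frac{1-\mu^2}4\,\frac{d\zeta^2}{\zeta(\zeta-1)^2},\qquad\zeta=z^k .
\end{equation}
Hence \eqref{eq:metric} is finite and positive on $M_k$, and Proposition \ref{prop:bryant} applies. The metric is invariant under all the reflections used above.

By the spherical law of cosines, as $k\to\infty$,
\[
\cos|OP_k|=-\cot\frac\pi k\,\tan\frac{\pi\tau}k\to-\tau,\qquad
\cos|OP_k'|=-\frac{\cos(\pi/k)}{\cos(\pi\tau/k)}\to-1 .
\]
So $P_k\to c:=\sqrt{(1+\tau)/(1-\tau)}$ and $P_k'\to\infty$. The curves $\de T_k$ thus converge uniformly, on the sphere, to the boundary of the fourth quadrant. By Rad\'o's theorem \cite[Theorem 2.11]{Pom} and the three-point normalization, $f_k$ converges uniformly on $\overline{D^+}$, in the spherical metric, to
\[
f(\zeta)=c\,\frac{1-\zeta}{1+\zeta}.
\]
The set $\{|f|<1\}$ is a round disc that contains $1$, and its closure avoids $0$ and $\infty$. Therefore
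\[
\Sigma_k:=\{z\in\hat\C:\ |f(z^k)|\ge1\}\subset M_k
\]
is a sphere with $k$ discs removed.

\subsubsection{Length}
The circle $\Gamma=\{|f|=1\}$ meets $\overline{D^+}$ in an arc that avoids $0$ and $\pm1$. After reflection across the sides of $D^+$, the maps $f_k$ converge uniformly near this arc, hence so do their derivatives. Use \eqref{eq:metric}, \eqref{eq:Q}, the symmetries and $k(1-\mu^2)/4\to\tau$. With the substitution $f(\zeta)=e^{i\theta}$ we get
\[
\lim_{k\to\infty}L(\Sigma_k)=\tau\int_\Gamma\frac{2\,|d\zeta|}{|\zeta|\,|\zeta-1|^2|f'|}
=\tau c\int_\Gamma\frac{|d\zeta|}{|\zeta|}
=2\tau\int_0^{2\pi}\frac{d\theta}{|1-c^{-2}e^{2i\theta}|}.
\]
By Cauchy--Schwarz and Parseval, this is at most
\[
\frac{4\pi\tau}{\sqrt{1-c^{-4}}}=2\pi\sqrt\tau\,(1+\tau).
\]

\subsubsection{Area}
The rotation $U_k(g)=(P_k-g)/(1+P_kg)$ takes the corner of $T_k$ at $P_k$ to the sector $0<\arg<\pi-\pi/k$. So $\phi_k=(U_k\circ f_k)^{k/(k-1)}$ extends by reflection to a fixed disc around $\zeta=0$. There it converges uniformly to $(c-f)/(1+cf)$, and hence
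\[
\phi_k'(0)\to\frac{2c}{1+c^2}=\sqrt{1-\tau^2}.
\]
Consequently $U_k\circ g=b_kz^{k-1}+\dots$ with $b_k\to\sqrt{1-\tau^2}$. Write $ds=\Lambda|dz|$. Since \eqref{eq:metric} is unchanged by rotations of $g$,
\[
\Lambda(0)=\frac{k^2(1-\mu^2)}{4(k-1)b_k}\to\frac\tau{\sqrt{1-\tau^2}} .
\]
The function $\Lambda$ is locally a sum of moduli of holomorphic functions, so $\Lambda^2$ is subharmonic. With $\delta=(c-1)/(c+1)$, the surface $\Sigma_k$ contains the disc $|z|<\delta^{1/k}$ and its image under $z\mapsto1/z$. The mean value inequality gives
\[
A(\Sigma_k)\ge2\pi\Lambda(0)^2\delta^{2/k}\to\frac{2\pi\tau^2}{1-\tau^2}.
\]
This completes the proof of Theorem \ref{thm:counter}. \qed

\section{A Gauss--Bonnet inequality for convex functions}\label{sec:GB}

From now on $N$ is three-dimensional and oriented, with $\sec_N\le-a^2$. We fix $o\in N$. In this section $w:N\to\R$ is a convex $1$-Lipschitz function such that $w-\sfd(o,\cdot)$ is bounded. No further regularity is assumed.

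\subsection{The subgradient graph}
Let
\[
\cG=\{(x,p)\in TN:\ w(\exp_xv)\ge w(x)+\langle p,v\rangle\ \text{ for all }v\in T_xN\}.
\]
We have $|p|\le1$ on $\cG$. By convexity, if a smooth function touches $w$ from below at $x$ and has gradient $p$ there, then $(x,p)\in\cG$.

For $z\in N$ let $J(z)$ be the unique minimum point of $w+\frac12\sfd(z,\cdot)^2$. Then $x=J(z)$ if and only if $(x,\log_xz)\in\cG$. Thus
\[
\sigma(z)=\big(J(z),p(z)\big),\qquad p(z):=\log_{J(z)}z,
\]
is a bijection of $N$ onto $\cG$, with inverse $\exp$. Any two points $(x,p),(x',p')\in\cG$ satisfy
\begin{equation}\label{eq:monotone}
\langle p,\log_xx'\rangle+\langle p',\log_{x'}x\rangle\le0 .
\end{equation}
Hence the convex function $s\mapsto\sfd(\exp_xsp,\exp_{x'}sp')$ is non-decreasing for $s\ge0$. It follows that $J$ is $1$-Lipschitz and $\sigma$ is locally Lipschitz.

At a point $z$ where $\sigma$ is differentiable, let
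\[
X,Y:T_zN\to T_{J(z)}N
\]
be the differential of $J$ and the covariant derivative of $p$. They have no common kernel, since $\exp\circ\,\sigma$ is the identity. By \eqref{eq:monotone},
\begin{equation}\label{eq:XY}
\langle Xv,Yv\rangle\ge0\qquad\text{for all }v\in T_zN .
\end{equation}

\subsection{Differential forms on $TN$}
Take a positive orthonormal frame $(e_i)$ with coframe $(\theta^i)$. Let $p^i$ be the fibre coordinates on $TN$ and let $\omega^i=Dp^i$ be their covariant differentials. For a symmetric endomorphism $B$, which may depend on $(x,p)$, set
\[
\Omega=\omega^1\wedge\omega^2\wedge\omega^3,\qquad
\Omega_B=\sum_{i,j}B_{ij}\,\omega^i\wedge*\theta^j,
\]
where $*\theta^1=\theta^2\wedge\theta^3$ and cyclically. These forms do not depend on the frame. We regard a $3$-form on $N$ as a function, by dividing by the volume form.

\begin{lemma}\label{lem:positive}
Almost everywhere, $\sigma^*\Omega=\det Y\ge0$, and $\sigma^*\Omega_B\ge0$ whenever $B\ge0$.
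\end{lemma}

\begin{proof}
Fix a point $z$ of differentiability. For $\eps>0$ the map $X_\eps=X+\eps Y$ is invertible, by \eqref{eq:XY}. We claim that $\det X_\eps>0$.

Let $\gamma(s)=\exp_{J(z)}sp(z)$. For $t\in[0,1]$ and $v\in T_zN$, solve
\[
Z''+t\,R(Z,\gamma')\gamma'=0,\qquad Z(0)=Xv,\quad Z'(0)=Yv .
\]
The function $|Z|^2$ is convex, with non-negative derivative at $0$. So $Z(1)=0$ forces $Z\equiv0$, and hence $v=0$. The map $v\mapsto Z(1)$ is therefore invertible for every $t$. For $t=1$ it is the differential of $\exp\circ\,\sigma$, that is, the identity. For $t=0$ it is $X+Y$ followed by parallel transport. Thus $\det(X+Y)>0$, and the claim follows by continuity in $\eps$.

By \eqref{eq:XY}, the symmetric part of $E_\eps=YX_\eps^{-1}$ is non-negative. Hence $\det E_\eps\ge0$, and $\operatorname{tr}(BE_\eps)\ge0$ for $B\ge0$. It remains to observe that
\[
\det Y=\det X_\eps\det E_\eps,\qquad
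\sigma^*\Omega_B=\lim_{\eps\downarrow0}\det X_\eps\operatorname{tr}(BE_\eps).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:GB}
For every non-negative $\rho\in C_c^\infty((0,1))$,
\[
4\pi\int_0^1t^2\rho(t)\,dt\le\int_N\rho(|p|)\,\sigma^*\big(\Omega-a^2\,\Omega_{p\otimes p}\big).
\]
\end{proposition}

\begin{proof}
Put $\kappa(t)=\int_t^1s\rho(s)\,ds\ge0$, and regard $\rho$ and $\kappa$ as functions of $|p|$ on $TN$. Both vanish outside $\{|p|\le t_0\}$ for some $t_0<1$. With $\eta=\sum p^i\omega^i=\frac12d|p|^2$ we have $d\kappa=-\rho\,\eta$.

\emph{Step 1: a closed form.} Let $R_{ij}=\langle R(\cdot,\cdot)e_j,e_i\rangle$ be the curvature $2$-forms. Let $K$ be the symmetric endomorphism such that $\langle Ke,e\rangle$ is the sectional curvature of $e^\perp$ for every unit vector $e$. Then $K\le-a^2\Id$ and
\[
\Omega_K=R_{12}\wedge\omega^3+R_{23}\wedge\omega^1+R_{31}\wedge\omega^2 .
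\]
From $D\omega^i=\sum_jR_{ij}p^j$ we get $d\Omega=\eta\wedge\Omega_K$. By the Bianchi identity, $d\Omega_K$ is a $4$-form in the three forms $\theta^i$ alone, so it vanishes. Also $d\rho\wedge\Omega=0$. Hence
\[
\Theta=\rho\,\Omega+\kappa\,\Omega_K
\]
is closed. It is a Thom form in the sense of Chern and Mathai--Quillen \cite{MQ}.

\emph{Step 2: its integral.} Write $r=\sfd(o,\cdot)$. For $(x,p)\in\cG$, the subgradient inequality at $o$ gives $\langle p,\nabla r\rangle\ge1-C/r(x)$. Let $\bar p(z)\in T_oN$ be the parallel transport of $p(z)$ along the geodesic from $J(z)$ to $o$. Since $|p|\le1$ and $|\log_oz-\log_oJ(z)|\le1$, we obtain
\begin{equation}\label{eq:infinity}
\bar p(z)-\frac{\log_oz}{|\log_oz|}\to0\qquad\text{as }z\to\infty .
\end{equation}
In particular $\{z:|p(z)|\le t_0\}$ is compact.

Radial parallel transport is a locally Lipschitz homotopy from $\sigma$ to $\bar p$, and it preserves $|p|$. On the fibre $T_oN$ the form $\Theta$ is $\rho$ times the volume form. By \eqref{eq:infinity}, $\bar p$ has degree one over $\{|p|\le t_0\}$. Stokes' theorem therefore gives
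\[
\int_N\sigma^*\Theta=\int_{T_oN}\rho(|p|)\,dp=4\pi\int_0^1t^2\rho(t)\,dt .
\]

\emph{Step 3: the curvature term.} Lemma \ref{lem:positive} gives $\sigma^*\Omega_K\le-a^2\sigma^*\Omega_{\Id}$. The $2$-form $\beta=\sum p^i*\theta^i$ satisfies $d\beta=\Omega_{\Id}$ and $\eta\wedge\beta=\Omega_{p\otimes p}$. Thus
\[
d(\kappa\beta)=\kappa\,\Omega_{\Id}-\rho\,\Omega_{p\otimes p}.
\]
As $\sigma^*(\kappa\beta)$ has compact support, we conclude that
\[
\int_N\sigma^*(\kappa\,\Omega_K)\le-a^2\int_N\sigma^*(\kappa\,\Omega_{\Id})=-a^2\int_N\sigma^*(\rho\,\Omega_{p\otimes p}).
\]
Together with Step 2 this proves the proposition.
\end{proof}

\section{The optimal isoperimetric inequality}\label{sec:optimal}

\subsection{The convex envelope}
Let $\Sigma$ satisfy \eqref{eq:hyp}. Put $h=L/(2A)$ and let $u\in C^\infty(\Sigma)$ solve
\[
\Delta u=2h\ \text{ in }\Sigma,\qquad\de_\nu u=1\ \text{ on }\de\Sigma .
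\]
Call a function $\phi:N\to\R$ \emph{admissible} if it is convex, $1$-Lipschitz and $\phi\circ F\le u$. Let $w$ be the supremum of all admissible functions. The function $\sfd(o,\cdot)-C$ is admissible for large $C$, and every admissible function is at most $u(m)+\sfd(F(m),\cdot)$ for any $m\in\Sigma$. So $w$ is admissible, and Section \ref{sec:GB} applies to it.

The next lemma says that $\sigma^*\Omega$ vanishes away from the contact set. Its first step is a version of the known link between subregularity and quadratic growth, see \cite{AG}.

\begin{lemma}\label{lem:contact}
Let $\sigma$ be differentiable at $z$ and write $(x,p)=\sigma(z)$. If $|p|<1$ and $Y$ is invertible, then there is $m\in\Sigma$ with $F(m)=x$ and $u(m)=w(x)$.
\end{lemma}

\begin{proof}
We work in normal coordinates at $x$. Set $f(v)=w(\exp_xv)-w(x)-\langle p,v\rangle\ge0$.

\emph{Claim: there is $\eps>0$ such that $f(v)\ge\eps|v|^2$ for $|v|\le\eps$.}

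Otherwise, for every small $\eps$ there is $v_0$ with $|v_0|\le\eps$ and $f(v_0)<\eps|v_0|^2$. Let $v_1$ minimize $f(v)+4\eps|v-v_0|^2$. Then $|v_1-v_0|<|v_0|/2<|v_1|\le2\eps$. At $v_1$, the function $w\circ\exp_x$ is touched from below by a smooth function with coordinate gradient $p-8\eps(v_1-v_0)$. So, with $x_1=\exp_xv_1$, there is $(x_1,p_1)\in\cG$ whose components satisfy
\[
|p_1-p|\le8\eps|v_1|+C|v_1|^2\le C\eps|v_1| .
\]
The point $z_1=\exp_{x_1}p_1$ tends to $z$ as $\eps\to0$. The Christoffel symbols vanish at $x$, so $p_1-p=Y(\log_zz_1)+o(\sfd(z,z_1))$. As $Y$ is invertible and $J$ is $1$-Lipschitz,
\[
|p_1-p|\ge c_0\,\sfd(z,z_1)\ge c_0|v_1|,
\]
with $c_0>0$ independent of $\eps$. For small $\eps$ this is a contradiction, and the claim is proved.

Suppose now that no such $m$ exists. By compactness there is $\delta>0$ with $w\circ F\le u-\delta$ on $F^{-1}(B_\delta(x))$. The function
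\[
\phi(\exp_xv)=w(x)+\langle p,v\rangle+\tfrac\eps2|v|^2
\]
has gradient $p$ and Hessian $\eps\,\Id$ at $x$. So it is convex and $1$-Lipschitz on a ball $B_r(x)$ with $r<\min\{\eps,\delta\}$, and there $\phi\le w-\frac\eps2|v|^2$.

Choose $0<\delta'<\min\{\delta,\eps r^2/2\}$. Then $\max\{w,\phi+\delta'\}$ agrees with $w$ near $\de B_r(x)$. Extended by $w$, it is admissible. It exceeds $w$ at $x$, which is impossible.
\end{proof}

\subsection{The ABP estimate}
On the normal bundle of $\Sigma$ define
\[
\Phi(m,y)=\big(F(m),\nabla u(m)+y\big)\in TN,\qquad W_y=D^2u-\langle\II,y\rangle .
\]
Let $\cC$ be the set of pairs $(m,y)$ such that $m$ is an interior point, $u(m)=w(F(m))$, $\Phi(m,y)\in\cG$ and $|\nabla u+y|<1$.

Suppose that $(x,p)\in\cG$, $|p|<1$, $F(m)=x$ and $u(m)=w(x)$. Then $u-\langle p,\log_xF\rangle$ attains its minimum at $m$. At a boundary point its outward derivative would be $1-\langle p,\nu\rangle>0$, so $m$ is interior. The first and second order conditions give $p=\nabla u+y$ with $y$ normal, and $W_y\ge0$. This has two consequences:
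\begin{itemize}
\item By Lemma \ref{lem:contact}, $\sigma^*\Omega=0$ at almost every $z$ with $|p(z)|<1$ and $\sigma(z)\notin\Phi(\cC)$.
\item On $\cC$ we have $W_y\ge0$ and $\operatorname{tr}W_y=2h-2\langle H,y\rangle$. Therefore
\begin{equation}\label{eq:AMGM}
\det W_y-a^2|y|^2\le(h-\langle H,y\rangle)^2-a^2|y|^2\le h^2-2h\langle H,y\rangle .
\end{equation}
\end{itemize}
The second inequality in \eqref{eq:AMGM} is where the two bounds in \eqref{eq:hyp} balance each other.

\begin{proposition}\label{prop:ABP}
For every continuous $\rho:(0,1)\to[0,\infty)$,
\begin{multline}\label{eq:ABP}
4\pi\int_0^1t^2\rho(t)\,dt\\
\le\int_{\{|\nabla u|<1\}}\int_0^{\sqrt{1-|\nabla u|^2}}\rho\big(\sqrt{|\nabla u|^2+s^2}\big)\max\{2h^2,\,h^2+2ahs\}\,ds\,dA .
\end{multline}
\end{proposition}

\begin{proof}
By monotone convergence we may assume $\rho\in C_c^\infty((0,1))$. Since $\Phi$ is an immersion, there is a Borel set $\cC'\subset\cC$ that $\Phi$ maps bijectively onto $\Phi(\cC)$.

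Along $\Sigma$, the tangential part of the covariant derivative of $\nabla u+y$ is $W_y$. Along the normal fibre the derivative is the identity. So on $\cC$,
\[
|\Phi^*\Omega|=\det W_y\,dy\,dA,\qquad|\Phi^*\Omega_{p\otimes p}|=|\Phi^*(\eta\wedge\beta)|=|y|^2\,dy\,dA .
\]
By Lemma \ref{lem:positive}, both $\sigma^*\Omega$ and $\sigma^*\Omega_{p\otimes p}$ are non-negative. Hence the integrand in Proposition \ref{prop:GB} is non-positive almost everywhere outside $\sigma^{-1}(\Phi(\cC))$. On the rectifiable set $\Phi(\cC)$, the integral of the absolute value of a $3$-form does not depend on the parametrization, by the area formula. Therefore
\begin{equation}\label{eq:contact}
4\pi\int_0^1t^2\rho(t)\,dt\le\int_{\cC'}\rho(|\nabla u+y|)\,\big(\det W_y-a^2|y|^2\big)\,dy\,dA .
\end{equation}

For $m\in\Sigma$ and $s>0$, sum $\det W_y-a^2|y|^2$ over those of the two normal vectors of length $s$ that lie in $\cC'$. By \eqref{eq:AMGM}, the sum is at most $2h^2$ if both do, and at most $h^2+2ahs$ if only one does. It is zero if neither does. This gives \eqref{eq:ABP}.
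\end{proof}

We apply \eqref{eq:ABP} to the weights
\[
\rho_\lambda(t)=\frac1{\sqrt{1-t^2}\,\big(1+\lambda^2(1-t^2)\big)},\qquad\lambda\ge0 .
\]
Write $q=\sqrt{1-|\nabla u|^2}$. The substitutions $t=\cos\varphi$ and $s=q\cos\varphi$ give
\begin{gather}
4\pi\int_0^1t^2\rho_\lambda\,dt=\frac{2\pi^2}{1+\sqrt{1+\lambda^2}},\label{eq:int1}\\
\int_0^q\rho_\lambda\,ds=\frac\pi{2\sqrt{1+\lambda^2q^2}},\qquad
\int_0^qs\,\rho_\lambda\,ds=\frac{\arctan\lambda q}\lambda,\label{eq:int2}
\end{gather}
where in \eqref{eq:int2} the weight is evaluated at $\sqrt{1-q^2+s^2}$, and the last formula is for $\lambda>0$.

\subsection{Proof of Theorem \ref{thm:short}}
Take $\lambda=0$ and use $s\le1$. Then $\pi^2\le\frac\pi2A\max\{2h^2,h^2+2ah\}$, that is,
\begin{equation}\label{eq:zero}
4\pi\le L\max\{2h,\,h+2a\}.
\end{equation}
If $h<2a$, this gives $aL>\pi$. So under our hypothesis $h\ge2a$, and \eqref{eq:zero} becomes $4\pi\le2hL=L^2/A$.

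Suppose that equality holds. Then $|\nabla u|<1$ almost everywhere. Letting $\rho\uparrow\rho_0$ in \eqref{eq:contact}, we see that the sum considered in the proof of Proposition \ref{prop:ABP} equals $2h^2$ for almost every $(m,s)$ with $0<s<q$.

Since $h^2+2ahs<2h^2$, both normal vectors $\pm y$ then lie in $\cC'$, and both give equality in \eqref{eq:AMGM}. Thus $|H|=a$, and $W_y$ and $W_{-y}$ are multiples of the identity. Taking their sum and difference and using continuity, we find that $D^2u=h\,\Id$ and that $\Sigma$ is totally umbilic with $|H|\equiv a$.

The minimum of $u$ is attained at an interior point $m_0$, and $D^2u=h\,\Id$ gives $|\nabla u|^2=2h(u-u(m_0))$. As $|\nabla u|\le1$ and $\de_\nu u=1$, we have $|\nabla u|=1$ on $\de\Sigma$, so $u$ is constant there. The flow of $-\nabla u$ consists of homotheties, and it shrinks $\Sigma$ onto arbitrarily small geodesic discs centred at $m_0$. Hence $\Sigma$ is isometric to a Euclidean disc. Conversely, a Euclidean disc gives equality. \qed

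\subsection{Proof of Theorem \ref{thm:main}}
If $h\ge2a$, the result follows from \eqref{eq:zero}. Assume then that $b:=2ah-h^2>0$. For $0\le s\le1$,
\[
\max\{2h^2,\,h^2+2ahs\}\le2h^2+bs .
\]
Choose $\lambda=b/(\pi h^2)$, and put $\psi=\arctan\lambda$ and $\psi_q=\arctan\lambda q\le\psi$. By \eqref{eq:int2}, the inner integral in \eqref{eq:ABP} is at most $\pi h^2(\cos\psi_q+\psi_q)$. The function $\cos\psi+\psi$ is increasing, so \eqref{eq:int1} yields
\begin{equation}\label{eq:almost}
4\pi\le2h^2A\,\frac{(1+\cos\psi)(\cos\psi+\psi)}{\cos\psi}.
\end{equation}
We claim that, for $0\le\psi\le\pi/2$,
\begin{equation}\label{eq:trig}
(1+\cos\psi)(\cos\psi+\psi)\le\tfrac52\cos\psi+\tfrac\pi2\sin\psi .
\end{equation}
If $\psi\le\pi/6$, this follows from $\cos\psi+\psi\le\frac{\sqrt3}2+\frac\pi6<\frac32$ and $\psi\le\frac\pi2\sin\psi$. If $\psi\ge\pi/6$, we have $\cos\psi+\psi\le\frac\pi2$ and $1\le\sin\psi+\cos\psi/\sqrt3$. Then \eqref{eq:trig} follows from $\frac\pi2(1+1/\sqrt3)<\frac52$.

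Combining \eqref{eq:almost} and \eqref{eq:trig}, we conclude that
\[
4\pi\le(5h^2+\pi h^2\lambda)A=(4h^2+2ah)A=\frac{L^2}A+aL .
\]
This is \eqref{eq:main}. \qed

\begin{proof}[Proof of Corollary \ref{cor:profile}]
The value for $\ell\le\pi$ comes from Theorem \ref{thm:short} and horospherical discs. The upper bound for $\ell<4\pi$ is \eqref{eq:main}. The remaining statements follow from Theorem \ref{thm:counter}. Indeed $2\pi\sqrt\tau(1+\tau)<4\pi$, and as $\tau\uparrow1$,
\[
4\pi-2\pi\sqrt\tau(1+\tau)\sim4\pi(1-\tau),\qquad\frac{2\pi\tau^2}{1-\tau^2}\sim\frac\pi{1-\tau}.\qedhere
\]
\end{proof}

\subsection{Further comments}
Some restriction on the length is necessary in Theorem \ref{thm:short}. Taking $\tau=8/11$ in Theorem \ref{thm:counter} gives, for large $k$, surfaces with $L^2<8.7\,\pi^2$ and $4\pi A>8.9\,\pi^2$. So the supremum of the lengths up to which \eqref{eq:iso} holds lies between $\pi/a$ and $3\pi/a$. We have not determined it, nor the exact constant in the blow-up of $\cA(\ell)$ at $4\pi$. We also make no claim that the surfaces $\Sigma_k$ are embedded; the embedded counterexamples are those of Example \ref{ex:annuli}.

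\begin{thebibliography}{99}

\bibitem{AG} F.~J. Arag\'on Artacho, M.~H. Geoffroy, \emph{Characterization of metric regularity of subdifferentials}, J. Convex Anal. 15 (2008).

\bibitem{Bre} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021).

\bibitem{Bry} R. Bryant, \emph{Surfaces of mean curvature one in hyperbolic space}, Ast\'erisque 154--155 (1987).

\bibitem{Cab} X. Cabr\'e, \emph{Elliptic PDE's in probability and geometry: symmetry and regularity of solutions}, Discrete Contin. Dyn. Syst. 20 (2008).

\bibitem{Choe} J. Choe, \emph{The isoperimetric inequality for minimal surfaces in a Riemannian manifold}, J. Reine Angew. Math. 506 (1999).

\bibitem{HX} B.-X. Han, Z.-F. Xu, \emph{Optimal transport and the ABP method in higher codimension}, arXiv:2608.27248.

\bibitem{IRV} D. Impera, M. Rimoldi, G. Veronelli, \emph{The ABP method in hyperbolic space and the sharp Euclidean Michael--Simon inequality}, arXiv:2612.46903.

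\bibitem{Kle} B. Kleiner, \emph{An isoperimetric comparison theorem}, Invent. Math. 108 (1992).

\bibitem{LWZ} Y. Li, Y. Wu, J. Zhou, \emph{The sharp isoperimetric inequality for minimal surfaces in arbitrary codimension}, arXiv:2612.22244.

\bibitem{MQ} V. Mathai, D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986).

\bibitem{MPT} W.~H. Meeks III, J. P\'erez, G. Tinaglia, \emph{Constant mean curvature surfaces}, Surv. Differ. Geom. 21 (2016); arXiv:1605.02512.

\bibitem{MR} W.~H. Meeks III, \'A.~K. Ramos, \emph{Properly immersed surfaces in hyperbolic 3-manifolds}, arXiv:1603.02116.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{RUY} W. Rossman, M. Umehara, K. Yamada, \emph{Irreducible constant mean curvature 1 surfaces in hyperbolic space with positive genus}, T\^ohoku Math. J. 49 (1997).

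\bibitem{Top} P. Topping, \emph{Relating diameter and mean curvature for submanifolds of Euclidean space}, Comment. Math. Helv. 83 (2008).

\bibitem{UY} M. Umehara, K. Yamada, \emph{Surfaces of constant mean curvature $c$ in $H^3(-c^2)$ with prescribed hyperbolic Gauss map}, Math. Ann. 304 (1996).

\bibitem{Weil} A. Weil, \emph{Sur les surfaces \`a courbure n\'egative}, C. R. Acad. Sci. Paris 182 (1926).

\end{thebibliography}

\end{document}
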